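\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\OO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}

\title{Surfaces on the Severi line: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barja, Pardini and Stoppino, and independently Lu and Zuo, characterized the minimal surfaces of general type and maximal Albanese dimension with $K^2=4\chi$ as the minimal resolutions of double covers of abelian surfaces whose branch divisor is ample with at most negligible singularities. We give a short, self-contained proof, based on Riemann--Roch, Clifford's theorem and Serre vanishing. The Severi inequality $K^2\ge 4\chi$ comes out of the same computation.
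\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a minimal complex surface of general type, with Albanese map $a\colon S\to A:=\Alb(S)$, and set $q:=\dim A$ and $\chi(S):=\chi(\OO_S)$. When $S$ has maximal Albanese dimension, that is, when $a(S)$ is a surface, one has the Severi inequality
\begin{equation}\label{eq:severi}
K_S^2\ge 4\chi(S).
\end{equation}
The purpose of this note is to give a simple proof of the following description of the extremal case.

\begin{thm}[Barja--Pardini--Stoppino \cite{BPS}, Lu--Zuo \cite{LZ}]\label{main}
A minimal surface $S$ of general type and maximal Albanese dimension satisfies $K_S^2=4\chi(S)$ if and only if:
\begin{itemize}
\item[(a)] $q=2$; and
\item[(b)] its canonical model is a double cover of $\Alb(S)$, branched along an ample divisor with at most negligible singularities.
\end{itemize}
\end{thm}

Let us first review the earlier work. For $K_S$ ample, both \eqref{eq:severi} and Theorem \ref{main} are due to Manetti \cite{Ma}. Pardini \cite{Pa} proved \eqref{eq:severi} in general, by applying the slope inequality to pencils on the \'etale covers $S_d\to S$ induced by multiplication by $d$ on $A$ (the covering trick). The proof of Theorem \ref{main} in \cite{BPS} combines these covers with Barja's Clifford--Severi inequalities \cite{Ba}, generic vanishing, Castelnuovo's bound, a theorem of Debarre and Fahlaoui on Brill--Noether loci, and the classification of surfaces. The proof in \cite{LZ} uses a refined slope inequality, Xiao's bound on automorphism groups, and an induction on the degree of $a$. A third proof \cite{BPS3}, valid in every dimension, rests on the differentiability of the volume and on the continuous rank function, the eventual map and the refined inequalities of \cite{BPS2}. The theorem was extended to positive characteristic in \cite{GSZ}.

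The proofs in \cite{BPS}, \cite{LZ} and \cite{BPS3} all construct an auxiliary map of degree $2$ and then identify its target. We skip both steps. Instead we show that, if $H$ is a sufficiently ample divisor on $A$ and $C=a^*H$, then
\begin{equation}\label{eq:key}
C^2-2K_S\cdot C\ \le\ d^2\bigl(K_S^2-4\chi(S)\bigr)+4d^{\,2-q}h^0(A,H)\qquad\text{for } d\gg0.
\end{equation}
From this one reads off \eqref{eq:severi} and, in the case of equality, that $q=2$ and $\deg a=2$. The usual formulae for double covers then finish the proof. Of the tools listed above only the covers $S_d$ remain, and every result we use without proof can be found in textbooks.

Inequality \eqref{eq:key} is Riemann--Roch on $S_d$ for a decomposition $K_{S_d}=L+D$, with $L$ nef and $D$ pulled back from $A$. The idea of such a decomposition comes from \cite{BPS}, which builds on \cite[Cor.~D]{Ba}. We bound $h^0(L)$ by a short induction (Lemma \ref{clifford}), a variant of the reduction process of Yuan and Zhang \cite[\S2]{YZ}. We compute $h^0(D)$ exactly (Lemma \ref{sections}). For a general twist of $D$ by $\Pic^0(A)$, this value can also be deduced from the Fourier--Mukai transformation formula of Jiang and Pareschi \cite[\S2]{JP} together with \cite[Appendix]{BLNP}; our proof is a direct version of that deduction. What appears to be new is inequality \eqref{eq:key}, and the observation that this count of sections replaces the whole geometric analysis of the equality case.

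\smallskip

\noindent{\bf Notation and conventions:} Varieties are projective over $\mathbb C$. Line bundles are identified with divisor classes and written additively, and $\equiv$ stands for numerical equivalence. Throughout, $S$ is minimal, of general type and of maximal Albanese dimension; in particular $q\ge2$.

\section{Set-up and preliminary results}

We fix a very ample divisor $H$ on $A$, and write $C:=a^*H$ and $h:=h^0(A,H)$. Since $a(S)$ is a surface, $C^2>0$. Replacing $H$ by $mH$ multiplies $C^2$ by $m^2$ and $K_S\cdot C$ by $m$, so we may and do assume that
\begin{equation}\label{eq:H}
C^2\ge 4\qquad\text{and}\qquad C^2>6K_S\cdot C.
\end{equation}

We need the following standard facts on abelian varieties \cite[\S\S6, 8, 16]{Mu}.
\begin{itemize}
\item[(A1)] (Theorem of the cube.) For morphisms $f,g$ from a variety to $A$, the line bundle
$$\Lambda(f,g):=(f+g)^*H-f^*H-g^*H$$
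is additive in $f$ and in $g$. If $\mu_d\colon A\to A$ is multiplication by $d$, then $\mu_d^*H\equiv d^2H$.
\item[(A2)] Let $t_z$ be the translation by $z\in A$. The map $\varphi\colon A\to \Pic^0(A)$ given by $z\mapsto t_z^*H-H$ is an isogeny of degree $h^2$.
\item[(A3)] For $d>0$ one has $h^0(A,dH)=d^qh$, and $h^i(A,dH)=0$ for $i>0$.
\end{itemize}

\subsection{The covering trick}\label{covers}
Following \cite{Pa}, for every integer $d>0$ we form the fibre product
$$
\xymatrix{
S_d \ar[r]^{p}\ar[d]_{a_d} & S\ar[d]^{a}\\
A\ar[r]^{\mu_d} & A
}
$$
and set $C_d:=a_d^*H$. The map $p$ is \'etale of degree $d^{2q}$, and
\begin{equation}\label{eq:split}
p_*\OO_{S_d}=\bigoplus_{\eta\in\Pic^0(A)[d]}a^*\eta .
\end{equation}
As $a^*\colon\Pic^0(A)\to\Pic^0(S)$ is an isomorphism, only the summand with $\eta=0$ has sections, so $S_d$ is connected. We have $K_{S_d}=p^*K_S$ and, by (A1), $d^2C_d\equiv p^*C$. Therefore
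\begin{equation}\label{eq:numbers}
\begin{aligned}
K_{S_d}^2&=d^{2q}K_S^2, &\qquad \chi(S_d)&=d^{2q}\chi(S),\\
K_{S_d}\cdot C_d&=d^{2q-2}K_S\cdot C, & C_d^2&=d^{2q-4}C^2\ge4.
\end{aligned}
\end{equation}
The system $|C_d|$ is free and $C_d^2>0$, so by Bertini's theorem it contains a smooth irreducible curve.

Finally, we note as in \cite{BPS} that
\begin{equation}\label{eq:nef}
K_{S_d}-dC_d\equiv p^*\Bigl(K_S-\frac1dC\Bigr)\quad\text{is nef for } d\gg0.
\end{equation}
Indeed, $A$ contains no rational curves, so $a$ factors through the canonical model $\overline S$ of $S$. Hence $K_S-\frac1dC$ is the pullback of $K_{\overline S}-\frac1d\overline C$, where $\overline C$ is the pullback of $H$ to $\overline S$. This $\mathbb Q$-divisor is ample for $d\gg0$, because $K_{\overline S}$ is ample.

\subsection{An application of Clifford's theorem}
The first lemma holds on any smooth surface.

\begin{lem}\label{clifford}
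Let $M$ be a smooth irreducible curve on a smooth surface $X$, with $M^2\ge4$. If $L$ is a nef divisor with $L\cdot M\le K_X\cdot M$, then
$$4h^0(X,L)\le (L+M)^2.$$
\end{lem}

\begin{proof}
Note that $M$ is nef. We argue by induction on $L\cdot M\ge 0$, and first show that
$$4h^0(X,L-M)\le L^2.$$
This is clear if $|L-M|$ is empty, as it is when $L\cdot M=0$. Otherwise write $|L-M|=|P|+Z$, where $Z\ge 0$ is the fixed part. The moving part $P$ is nef (possibly zero) and $P\cdot M<L\cdot M$, so by induction
$$4h^0(X,L-M)=4h^0(X,P)\le (P+M)^2=L^2-Z\cdot(L+P+M)\le L^2.$$

By adjunction, $0\le L\cdot M\le 2g(M)-2$. In this range one has $h^0(M,L|_M)\le\frac12L\cdot M+1$, by Clifford's theorem if $L|_M$ is special and by Riemann--Roch if it is not. Hence
\begin{align*}
4h^0(X,L)&\le 4h^0(X,L-M)+4h^0(M,L|_M)\\
&\le L^2+2L\cdot M+4\le (L+M)^2.\qedhere
\end{align*}
\end{proof}

\subsection{An application of Serre vanishing}
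The second lemma says that for large $d$ the divisor $dC_d=a_d^*(dH)$ has exactly as many sections as $dH$.

\begin{lem}\label{sections}
For $d\gg0$ one has $h^0(S_d,dC_d)=d^qh$.
\end{lem}

\begin{proof}
On $S\times A$ and on $S_d\times A$ we denote the second projection by $y$, and we omit the first projection from the notation. Consider the following line bundles on $S\times A$:
$$F:=K_S+\Lambda(a,y),\qquad F_d:=F+d\,y^*H.$$
We compute $h^2(S_d\times A,(p\times1)^*F_d)$ in two ways.

\smallskip
\noindent\emph{Step 1: $h^2(S\times A,F_d)=h^0(A,H)^2$ for $d\gg0$.}

Set $\cR:=R^2y_*F$. By Serre vanishing and the Leray spectral sequence, $H^2(S\times A,F_d)=H^0(A,\cR(dH))$ for $d\gg0$. By (A2), the map $\lambda:=a^*\circ\varphi\colon A\to\Pic^0(S)$ is an isogeny, hence \'etale, and its kernel consists of $h^0(A,H)^2$ points. So it suffices to show that $\cR$ is supported on $\ker\lambda$ and has length $1$ at each of these points (compare \cite[\S13]{Mu} and \cite[Appendix]{BLNP}).

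The top direct image commutes with base change, so
$$\cR\otimes\OO_T=H^2(S\times T,F|_{S\times T})$$
for every finite subscheme $T\subset A$. If $T$ is a reduced point $z$, this is $H^2(S,K_S+\lambda(z))$, which has dimension $1$ if $\lambda(z)=0$ and vanishes otherwise. Thus $\cR$ has support $\ker\lambda$, and by Nakayama's lemma its stalk at $z\in\ker\lambda$ is of the form $\OO_{A,z}/I$.

Suppose that $I$ is not the maximal ideal. Then $I$ is contained in the ideal of a subscheme $T$ of length $2$, given by a tangent vector $v\neq0$ at $z$, and the sheaf $E:=F|_{S\times T}$ has $h^2(E)=2$. As an $\OO_S$-module, $E$ is an extension
$$0\to\omega_S\to E\to\omega_S\to0,$$
whose class in $H^1(S,\OO_S)=T_0\Pic^0(S)$ is the image of $v$ under the differential of $\lambda$. This class is nonzero, because $\lambda$ is \'etale. Every map $E\to\omega_S$ therefore vanishes on the subsheaf $\omega_S$, since otherwise a multiple of it would split the extension. By Serre duality $h^2(E)=\dim\Hom(E,\omega_S)=1$, a contradiction.

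\smallskip
\noindent\emph{Step 2: $h^2(S_d\times A,(p\times1)^*F_d)=d^{2q}\,h^2(S\times A,F_d)$.}

By \eqref{eq:split}, the left-hand side is the sum of the numbers $h^2(S\times A,F_d+a^*\eta)$ for $\eta\in\Pic^0(A)[d]$. Given such an $\eta$, choose $z\in A$ with $\varphi(z)=\eta$. By (A1),
$$(1\times t_z)^*F_d=F_d+a^*\eta+d\,y^*\eta=F_d+a^*\eta.$$
So each of the $d^{2q}$ summands equals $h^2(S\times A,F_d)$.

\smallskip
\noindent\emph{Step 3: $h^2(S_d\times A,(p\times1)^*F_d)=h^0(S_d,dC_d)\cdot d^q\,h^0(A,H)$.}

Since $a\circ p=\mu_d\circ a_d$, (A1) gives
$$(p\times1)^*F_d=K_{S_d}+d\,\Lambda(a_d,y)+d\,y^*H=K_{S_d}-dC_d+(a_d+y)^*(dH).$$
This is the pullback of $(K_{S_d}-dC_d)\boxtimes dH$ by the automorphism $(x,z)\mapsto(x,a_d(x)+z)$ of $S_d\times A$. The claim follows from the K\"unneth formula, (A3) and Serre duality on $S_d$.

\smallskip
Together, the three steps give $h^0(S_d,dC_d)\cdot d^qh=(d^qh)^2$ for $d\gg0$.
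\end{proof}

\subsection{Double covers}\label{double}
We recall some standard facts from \cite[III.7 and V.22]{BHPV}. Let $\pi\colon X\to A$ be a double cover of an abelian surface, with $X$ normal. Its branch divisor $B$ is reduced, and there is a line bundle $N$ with $B\in|2N|$ and $K_X=\pi^*N$. The canonical resolution $\widetilde X$ of $X$ is obtained by repeatedly blowing up a singular point of the branch divisor and normalizing the induced cover, until the branch divisor is smooth. Let $m_i\ge2$ be the multiplicities of the successive branch divisors at the points blown up, and set $k_i:=\lfloor m_i/2\rfloor\ge1$. Then
$$K_{\widetilde X}^2=2N^2-2\sum_i(k_i-1)^2,\qquad \chi(\widetilde X)=\frac12N^2-\frac12\sum_ik_i(k_i-1),$$
and therefore
\begin{equation}\label{eq:double}
K_{\widetilde X}^2-4\chi(\widetilde X)=2\sum_i(k_i-1).
\end{equation}
The singularities of $B$ are \emph{negligible} if all the $k_i$ are equal to $1$. In that case $X$ has at most rational double points and $K_{\widetilde X}$ is the pullback of $N$.

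\section{Proof of the main result}

We begin by combining the two lemmas.

\begin{prop}\label{key}
Inequality \eqref{eq:key} holds for $d\gg0$.
\end{prop}

\begin{proof}
On $S_d$ write $K:=K_{S_d}$, $D:=dC_d$ and $L:=K-D$. Riemann--Roch gives $\chi(L)=\chi(S_d)-\frac12L\cdot D$, and Serre duality gives $h^2(L)=h^0(D)$. Since $K^2=L^2+2L\cdot D+D^2$, we obtain
\begin{equation}\label{eq:RR}
L^2+D^2-\bigl(K^2-4\chi(S_d)\bigr)=4\chi(L)\le4h^0(L)+4h^0(D).
\end{equation}
For $d\gg0$ the divisor $L$ is nef by \eqref{eq:nef}, and $L\cdot C_d\le K\cdot C_d$. So Lemma \ref{clifford} applies, with $M$ a smooth irreducible member of $|C_d|$, and yields
$$4h^0(L)\le(L+C_d)^2=L^2+2K\cdot C_d-(2d-1)C_d^2\le L^2+2K\cdot C_d.$$
Moreover $h^0(D)=d^qh$ by Lemma \ref{sections}. Substituting in \eqref{eq:RR}, we get
$$d^2C_d^2-2K\cdot C_d\le K^2-4\chi(S_d)+4d^qh.$$
By \eqref{eq:numbers}, this is \eqref{eq:key} multiplied by $d^{2q-2}$.
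\end{proof}

\begin{rem}
The Severi inequality has not been used. It follows from \eqref{eq:key} on dividing by $d^2$ and letting $d$ grow.
\end{rem}

\begin{rem}
The decomposition used in \cite{BPS} is $K_{S_d}=(K_{S_d}-C_d)+C_d$. We subtract $dC_d$ instead, but still restrict to a curve of $|C_d|$. With this choice the term $D^2$ and the error $2K_{S_d}\cdot C_d$ coming from Lemma \ref{clifford} have the same order in $d$. The first is quadratic in $H$ and the second is linear, so the error is harmless once $H$ satisfies \eqref{eq:H}. This is why Lemma \ref{clifford} can take the place of the Clifford--Severi inequality.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
Assume first that $K_S^2=4\chi(S)$. By \eqref{eq:H} and Proposition \ref{key},
$$0<\tfrac23\,C^2<C^2-2K_S\cdot C\le4d^{\,2-q}h\qquad\text{for all } d\gg0.$$
This forces $q=2$. Then $h=\frac12H^2$ and $C^2=(\deg a)H^2$, so the same inequality gives $\deg a<3$. Since $S$ is of general type, it is not birational to $A$. Hence $\deg a=2$.

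We conclude as in \cite{BPS} and \cite{LZ}. Let $S\to X\overset{\pi}{\to}A$ be the Stein factorization of $a$, and use the notation of \S\ref{double}. The surface $S$ is the minimal model of $\widetilde X$, so \eqref{eq:double} gives
$$0=K_S^2-4\chi(S)\ge K_{\widetilde X}^2-4\chi(\widetilde X)=2\sum_i(k_i-1)\ge0.$$
Thus $\widetilde X=S$ and the singularities of $B$ are negligible. It follows that $B^2=4N^2=2K_S^2>0$, so the effective divisor $B$ on the abelian surface $A$ is ample. Then $K_X=\pi^*N$ is ample, and since $X$ has at most rational double points, it is the canonical model of $S$. This proves (a) and (b).

Conversely, assume (a) and (b), and let $X$ be the canonical model of $S$. By \S\ref{double}, $K_{\widetilde X}$ is the pullback of the ample line bundle $N$, so it is nef and $\widetilde X=S$. All the $k_i$ are equal to $1$, and \eqref{eq:double} gives $K_S^2=4\chi(S)$.
\end{proof}

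\end{document}
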